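\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sprop}{Proposition}[subsection]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\supp}{\textnormal{\textsf{supp}}}
\newcommand{\rep}{\textnormal{\textsf{rep}}}
\newcommand{\patt}{\textnormal{\textsf{[321;3412]}}}

\title{A short proof of Tenner's theorem on repeated letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tenner bounded the repetition in a reduced decomposition of a permutation by the number of its $321$- and $3412$-patterns, and found ten patterns whose avoidance is equivalent to equality. We give a short, self-contained proof of both statements. The proof deletes middle entries of $321$-patterns for as long as there are any, and then deletes largest entries. Each deletion lowers the gap in the bound by an explicit nonnegative amount, from which the ten patterns can be read off.
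\end{abstract}

\maketitle

\section{Introduction}

A reduced decomposition of a permutation $w$ may use a simple reflection more than once, and such repetition can be detected in the one-line notation of $w$. Write $\rep(w)$ for the length of $w$ minus the number of distinct letters in a reduced decomposition, and write $\patt(w)$ for the combined number of occurrences of $321$ and $3412$ in $w$.

Tenner showed that these two statistics vanish on the same permutations \cite{patt-bru}, and Daly showed that they take the value $1$ on the same permutations \cite{daly}. Tenner then settled the general relationship in \cite{rep}: we always have $\rep(w) \le \patt(w)$, with equality precisely when $w$ avoids ten specific patterns (Theorem~\ref{thm:main}). Her proof deletes the largest entry of $w$, and assigns an occurrence of $321$ or $3412$ to each repetition that is lost. The assignment has three cases and need be neither injective nor surjective. Nine propositions are used to repair it and to determine its image.

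Recently, Tenner and Vatter found a short proof of the inequality \cite{tenner-vatter}. They identify $\rep(w)$ with the dimension of the cycle space of the inversion graph of $w$. This space is spanned by induced cycles, and the induced cycles of an inversion graph are the occurrences of $321$ and $3412$. They deduce equality when $\patt(w) \le 2$, and cite \cite{rep} for the ten-pattern characterization. We know of no earlier proof of that characterization other than the original one.

Here we prove the inequality and the characterization together, by direct counting. We keep Tenner's plan of induction by deleting an entry, but we change the entry: whenever possible, we delete the \emph{middle} entry of a $321$-pattern. If that entry has $p$ larger entries to its left and $q$ smaller entries to its right, then $\rep$ drops by exactly $p+q-1$, while $\patt$ drops by at least $pq$. We delete the largest entry only when $w$ avoids $321$, and then the count is equally direct. No assignment of patterns to letters is needed, nor any graph theory or linear algebra. Attention to the middle entry is familiar from the enumeration of permutations with a single $321$-pattern; see \cite{callan, zeilberger}.

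Section~\ref{section:definitions} fixes notation, and Section~\ref{section:main theorem} states the theorem. The two deletions are analyzed in Section~\ref{section:preliminaries} and combined in Section~\ref{section:proof}.

\section{Definitions}\label{section:definitions}

We write $w \in \Sym_N$ as the sequence $w(1)\cdots w(N)$ of its \emph{entries}. Multiplying on the right by the simple reflection $s_k$ swaps the entries in positions $k$ and $k+1$. An \emph{inversion} of $w$ is a pair of entries $(w(i),w(j))$ with $i<j$ and $w(i)>w(j)$.

\begin{defn}
A \emph{reduced decomposition} of $w$ is a shortest expression for $w$ as a product of simple reflections. Its number of letters is $\ell(w)$, its set of distinct letters is $\supp(w)$, and
$$\rep(w) = \ell(w) - |\supp(w)|.$$
\end{defn}

The only outside fact that we use is that $\ell(w)$ is the number of inversions of $w$ \cite[Proposition~1.5.2]{bjorner-brenti}. The set $\supp(w)$ can also be described by inversions, and so does not depend on the decomposition. This description is standard (compare \cite[Lemma~2.8]{rep}), and we include its proof.

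\begin{defn}
An inversion $(w(i),w(j))$ \emph{spans} the entry $w(k)$ if $i \le k < j$. An entry is \emph{spanned} if some inversion spans it.
\end{defn}

\begin{lem}\label{lem:spanned}
A reduced decomposition of $w$ uses $s_k$ if and only if $w(k)$ is spanned. Consequently,
$$\rep(w) = \#\{\text{inversions of } w\} - \#\{\text{spanned entries of } w\}.$$
\end{lem}

\begin{proof}
Build $w$ from the identity, reading the decomposition from left to right. Because it is reduced, every letter creates an inversion. Thus each $s_k$ increases the sum of the first $k$ entries, and no other letter changes that sum. So $s_k$ is absent exactly when the first $k$ entries of $w$ are its $k$ smallest, which is to say that no inversion spans $w(k)$.
\end{proof}

\begin{defn}
An \emph{occurrence} of a pattern $\phi$ in $w$ is a subsequence of $w$ whose entries have the same relative order as those of $\phi$. We say that $w$ \emph{contains} $\phi$ if there is one, and \emph{avoids} $\phi$ otherwise. Let $\patt(w)$ be the number of occurrences of $321$ in $w$ plus the number of occurrences of $3412$ in $w$, and set
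$$\delta(w) = \patt(w) - \rep(w).$$
\end{defn}

\begin{ex}\label{ex:running}
The permutation $w = 463512$ has eleven inversions, and all of its entries but the last are spanned, so $\rep(w) = 11-5 = 6$. Its occurrences of $321$ are $431$, $432$, $631$, $632$, $651$, and $652$. Its occurrences of $3412$ are $4612$, $4512$, and $3512$. Hence $\delta(w) = 9-6 = 3$.
\end{ex}

\section{The main theorem}\label{section:main theorem}

\begin{defn}
Let $\Phi$ consist of the ten patterns
$$4321,\ 34512,\ 45123,\ 35412,\ 43512,\ 45132,\ 45213,\ 53412,\ 45312,\ 45231.$$
An entry of $w$ is a \emph{$\Phi$-entry} if it belongs to an occurrence in $w$ of some pattern in $\Phi$.
\end{defn}

\begin{thm}[{Tenner \cite[Theorem~3.2]{rep}}]\label{thm:main}
Every permutation $w$ satisfies
$$\rep(w) \le \patt(w),$$
and the inequality is strict if and only if $w$ contains a pattern in $\Phi$.
\end{thm}

To prove this, we will find an entry whose deletion does not increase $\delta$, and decreases $\delta$ exactly when that entry is a $\Phi$-entry.

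\section{Preliminaries for proving the main theorem}\label{section:preliminaries}

Write $w \setminus x$ for the permutation obtained by deleting the entry $x$ from $w$ and renumbering the rest in the same relative order. Inversions, spanned entries, and occurrences depend only on relative order, so we will continue to call the surviving entries by their original names.

\subsection{Permutations containing $321$}

\begin{sprop}\label{prop:middle}
Let $x$ be the middle entry of an occurrence of $321$ in $w$. Then $\delta(w) \ge \delta(w \setminus x)$, with strict inequality if and only if $x$ is a $\Phi$-entry.
\end{sprop}

\begin{proof}
Fix an occurrence $a\,x\,c$ of $321$. Suppose that $x$ has $p \ge 1$ larger entries to its left and $q \ge 1$ smaller entries to its right. Let $e$ be the number of occurrences of $321$ that begin or end with $x$, plus the number of occurrences of $3412$ that use $x$. Deleting $x$ lowers $\patt$ by $pq+e$, and removes $p+q$ inversions.

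The entry $x$ is spanned by $(a,c)$. Every other spanned entry stays spanned after the deletion, because a spanning inversion $(a',x)$ can be replaced by $(a',c)$, and a spanning inversion $(x,c')$ can be replaced by $(a,c')$. An unspanned entry certainly stays unspanned. So exactly one spanned entry is lost, and $\rep$ drops by $p+q-1$, by Lemma~\ref{lem:spanned}. Therefore
\begin{equation}\label{eqn:middle}
\delta(w) - \delta(w \setminus x) = (p-1)(q-1) + e \ge 0.
\end{equation}

Suppose that this difference is positive. We find a pattern in $\Phi$ that uses $x$.
\begin{itemize}
\item If $x$ begins or ends an occurrence of $321$, then adjoining $a$ or $c$, respectively, gives $4321$.
\item If $x$ lies in an occurrence of $3412$, then adjoin $a$ or $c$ according to the following table. The adjoined entry is a fifth one, since in $3412$ nothing larger precedes the $3$ or the $4$, and nothing smaller follows the $1$ or the $2$.
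$$\begin{array}{c|c|c}
\text{role of } x & \text{adjoin} & \text{resulting pattern}\\
\hline
3 & a & 43512 \text{ or } 53412\\
4 & a & 35412 \text{ or } 53412\\
1 & c & 45213 \text{ or } 45231\\
2 & c & 45132 \text{ or } 45231
\end{array}$$
\item Otherwise $e=0$, and so $p,q \ge 2$. Take two larger entries to the left of $x$ and two smaller entries to its right. Both pairs are increasing because $e=0$, so with $x$ they form $45312$.
\end{itemize}

For the converse, underline in each pattern of $\Phi$ the entries that lie in an occurrence of $3412$:
\begin{gather*}
4321,\quad \underline{34512},\quad \underline{45123},\quad \underline{35412},\quad \underline{43512},\\
\underline{45132},\quad \underline{45213},\quad 5\underline{3412},\quad \underline{45}3\underline{12},\quad \underline{4523}1.
\end{gather*}
Each remaining entry begins or ends an occurrence of $321$, apart from the $3$ in $45312$. So if $x$ is a $\Phi$-entry, then $e>0$ or $p,q \ge 2$, and the difference in \eqref{eqn:middle} is positive.
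\end{proof}

\subsection{Permutations avoiding $321$}

When there is no middle entry to delete, we delete the largest entry, as in \cite{rep}.

\begin{sprop}\label{prop:largest}
Let $w \in \Sym_N$ avoid $321$, where $N \ge 2$. Then $\delta(w) \ge \delta(w \setminus N)$, with strict inequality if and only if $N$ is a $\Phi$-entry.
\end{sprop}

\begin{proof}
Let $b_1, \ldots, b_r$ be the entries following $N$, from left to right, where $r \ge 0$. They increase, because $w$ avoids $321$. For $1 \le j < r$, let $p_j$ be the number of entries to the left of $N$ that exceed $b_{j+1}$, and set $J = \{j : p_j > 0\}$. Exactly $jp_j$ occurrences of $3412$ use $N$ and end with $b_{j+1}$, so deleting $N$ lowers $\patt$ by $\sum_{j \in J} jp_j$.

The deletion removes $r$ inversions, none of which spans an entry to the left of $N$. Of the entries $N, b_1, \ldots, b_r$, exactly $r$ are spanned in $w$, namely all but the last. Because $b_1 < \cdots < b_r$, the entry $b_j$ is spanned in $w \setminus N$ if and only if $j \in J$. So $\rep$ drops by $r - (r-|J|) = |J|$, by Lemma~\ref{lem:spanned}. Therefore
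\begin{equation}\label{eqn:largest}
\delta(w) - \delta(w \setminus N) = \sum_{j \in J} (jp_j - 1) \ge 0.
\end{equation}

This sum is positive exactly when some $j \in J$ has $j \ge 2$, or some $j \in J$ has $p_j \ge 2$. The first condition says that $N$ lies in an occurrence of $45123$. The second says that $N$ lies in an occurrence of $34512$, since the entries counted by $p_j$ must increase in order to avoid $321$. The other eight patterns in $\Phi$ contain $321$, and so do not occur in $w$.
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w \in \Sym_N$. We show by induction on $N$ that $\delta(w)$ is nonnegative, and is positive exactly when $w$ contains a pattern in $\Phi$. If $N=1$, then $\delta(w)=0$ and $w$ contains no such pattern.

For $N \ge 2$, let $x$ be the middle entry of an occurrence of $321$ if there is one, and let $x=N$ otherwise. Write
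$$\delta(w) = \big(\delta(w) - \delta(w \setminus x)\big) + \delta(w \setminus x).$$
By Proposition~\ref{prop:middle} or~\ref{prop:largest}, the first summand is nonnegative, and is positive exactly when some occurrence in $w$ of a pattern in $\Phi$ uses $x$. By induction, the second summand is nonnegative, and is positive exactly when some such occurrence does not use $x$. The theorem follows.
\end{proof}

Equations~\eqref{eqn:middle} and~\eqref{eqn:largest} also compute the gap $\delta(w)$ exactly, one deletion at a time.

\begin{ex}
Return to $w = 463512$ from Example~\ref{ex:running}. The entry $3$ has $(p,q,e) = (2,2,1)$, so deleting it lowers $\delta$ by $2$ and leaves $46512$. Now the entry $5$ has $(p,q,e) = (1,2,1)$, so deleting it lowers $\delta$ by $1$. What remains is $4612$, which has no $\Phi$-entries and contributes nothing further. The total is $\delta(w) = 3$, as found before.
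\end{ex}

\end{document}
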